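# Optimal Capacity and Delay of Flexible Queueing Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Tsitsiklis and Xu, in which a bipartite graph of average degree $d$ connects $n$ queues to $n$ servers, the traffic intensity is at most $\rho<1$, and the arrival rates are unknown but smaller than $u$. They proved that expanders achieve delay $O(\ln n/d)$ when $d\gg\ln n$ and $u$ is a small multiple of $d$. We show that on the same graphs, first-come-first-served with assignment to the longest idle server achieves delay $e^{-\Omega(d)}$, however slowly $d$ grows. This follows from a sharp stochastic comparison with the $M/M/k$ queue, valid on every graph.

We also find the limits of all architectures and policies. For $1\ll d\ll n$, the largest sustainable $u$ is asymptotic to $d\rho/\ln\frac1{1-\rho}$. When $u/d$ stays a fixed distance below this threshold and $d\ln(d/u)\ll n$, the optimal delay is $\exp(-\Theta(d\ln(d/u)))$. If also $u\ll d$, it is $(u/d)^{(1+o(1))d}$. These results answer the three open questions of Tsitsiklis and Xu.

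## 1. Introduction

A service system in which every server can handle every job tolerates uneven demand and rarely makes a job wait. Such flexibility is expensive. In data centers and call centers, each job type is usually compatible with only a few servers, chosen before the demand is known. We ask how much demand uncertainty a given budget of compatibilities can absorb, and how small the delay can be at the same time.

**Two Benchmarks.** Consider $n$ queues and $n$ unit-rate servers, joined by a graph of average degree $d$. The total arrival rate is at most $\rho n$, and each individual rate is below $u$. Some queue has at most $d$ servers, so no design can guarantee less delay than an $M/M/d$ queue with arrival rate $u$. That delay is roughly $e^{-dH(u/d)}$, where
$$H(\theta)=\theta-1-\ln\theta .$$
The *Modular* architecture consists of disjoint, fully connected clusters of $d$ queues and $d$ servers. It has exponentially small delay when the clusters are evenly loaded, but it can be unstable as soon as $u>1$.

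Tsitsiklis and Xu [15, Theorem 3.4] showed that expander graphs remain stable for $u$ up to a constant multiple of $d$. For $d\gg\ln n$, they gave a batching policy with delay $O(\ln n/d)$. They then asked three questions [15, Section 5]:

1. Can $d\gg\ln n$ be weakened to $d\gg1$?
2. Can the delay be exponentially small in $d$, without loss of capacity?
3. Do simple greedy policies admit such guarantees?

**Preview of Main Results.** All three answers are positive. Suppose that the load *could* be routed so that each queue spreads its jobs over at least $k$ servers and no server is loaded above $\theta$. We prove that the waiting time under the standard FCFS-ALIS rule is then stochastically at most that of an $M/M/k$ queue at load $\theta$ (Theorem 3.2). On an expander this gives delay $e^{-\Omega(d)}$. We also show that the longest-queue heuristic proposed in [15] has delay $O(1/d)$ (Theorem 3.3).

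These guarantees extend to every ratio $u/d$ below
$$\alpha^*=\frac{\rho}{\ln(1/(1-\rho))},$$
and above $\alpha^*$ no architecture is stable for all admissible rates (Theorem 3.4). For $u\ll d$, a different architecture attains the exponent of the $M/M/d$ benchmark (Theorem 3.6).

### 1.1 Related Research

Besides the theorem quoted above, [15, Appendix B] gives delay $O(1/d')$ for $u=O(d/d')$, using a policy that knows the arrival rates. In the related load balancing model, Weng, Zhou and Srikant [17] obtain vanishing delay with slowly growing degrees, for finite buffers and a graph generated from the arrival rates. Rutten and Mukherjee [13] prove mean-field limits on sparse graphs, and Goldsztajn and Ferragut [8] prove occupancy lower bounds for bounded flexibility. To our knowledge, no earlier result gives exponentially small delay uniformly over a capacity region of optimal size.

Our starting point is the product-form stationary distribution of FCFS-ALIS, due to Adan and Weiss [2]; see also [1, 7, 16]. Tsitsiklis and Xu suggested this literature as a route to their third question. Cardinaels, Borst and van Leeuwaarden [4] derive stochastic comparisons from a related product form, for four servers and in light traffic.

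For static flexibility design, Chen, Zhang and Zhou [5] found degree requirements of optimal order, and Li, Niu, Wei and Xu [10] found sharp ones. Our capacity converse counts isolated servers in the same way as the lower bound in [10].

On the technical side, Section 4 uses Stein's method [14]. Section 5 adapts the online matching argument of Feldman, Friedman and Pippenger [6]; see [3] for recent work on that problem.

**Organization of the Paper.** Section 2 gives the model and Section 3 the results. Sections 4 and 5 analyze the two architectures, and Section 6 lists what remains open. The other proofs are in Appendix A.

## 2. Model and Metrics

### 2.1 Queueing Model

An architecture is a bipartite graph $g$ between a set $I$ of $n$ queues and a set $J$ of $n$ servers. We write $\mathcal N(A)$ for the set of neighbors of a set $A$. Jobs arrive at the queues in independent Poisson streams of rates $\lambda_i$. Their sizes are independent and exponential with mean 1. A job is served without preemption by one server adjacent to its queue. Policies are causal and do not see job sizes, and the system starts empty.

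### 2.2 Performance Metrics

Put $\lambda(A)=\sum_{i\in A}\lambda_i$ and $\bar\lambda=\lambda(I)$. Fix $\rho\in(0,1)$, and let
$$\Lambda_n(u)=\{\lambda\ge0:\ \max_i\lambda_i<u,\ \ 0<\bar\lambda\le\rho n\}.$$
Let $W_{i,m}$ be the waiting time of the $m$th job at queue $i$. As in [15], the *delay* is
$$\mathbb E(W)=\frac1{\bar\lambda}\sum_{i:\lambda_i>0}\lambda_i\,\mathbb E(W_i),\qquad \mathbb E(W_i)=\limsup_{m\to\infty}\mathbb E(W_{i,m}).$$
It is infinite under every policy if $\lambda(A)>|\mathcal N(A)|$ for some $A\subset I$.

Given an integer $d_n$ and a number $u_n>0$, the *optimal delay* is
$$W_n^*=\inf_{g}\ \inf_{\text{policies}}\ \sup_{\lambda\in\Lambda_n(u_n)}\mathbb E(W),$$
where $g$ ranges over graphs of average degree at most $d_n$. None of our policies uses $\lambda$, while our lower bounds hold even for policies that know it.

### 2.3 Notation and Conventions

We write $a_n\ll b_n$ for $a_n/b_n\to0$, and $x^\pm=\max(\pm x,0)$. In proofs we drop the subscript $n$ from $d_n$ and $u_n$.

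Under each of our policies, the system is described by an irreducible countable-state Markov chain with bounded rates. When it is positive recurrent, $\mathbb E(W_i)$ is the steady-state mean, and arrivals see the stationary distribution (PASTA).

We use two standard drift facts [12, Chapters 11 and 14]. Let $\mathcal L$ be the generator, and let $V,F,F'$ be nonnegative functions of the state.

- If $\mathcal LV\le b-F$ for a constant $b$, and $F$ has finite sublevel sets, then the chain is positive recurrent.
- If the chain is positive recurrent and $\mathcal LV\le F'-F$, then $\mathbb E(F)\le\mathbb E(F')$ in steady state.

## 3. Main Results: Capacity Threshold and Optimal Delay

Table 1 summarizes the results.

| Architecture and policy | Conditions | Worst-case delay over $\Lambda_n(u)$ |
|---|---|---|
| Expander, batching [15] | $d\gg\ln n$, $u/d$ small | $O(\ln n/d)$ |
| Expander, longest queue | $u\le\alpha d$, $\alpha<\alpha^*$ | $O(1/d)$ |
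| Expander, FCFS-ALIS | $u\le\alpha d$, $\alpha<\alpha^*$ | $e^{-\Omega(d)}$ |
| Tiered | $u\ll d$, $d\ln(d/u)\ll n$ | at most $(u/d)^{(1-o(1))d}$ |
| Any | $u<d$ | at least $e^{-dH(u/d)}/(e\,d^{3/2})$ |
| Any | $u\ge\alpha d$, $\alpha>\alpha^*$ | infinite |

*Table 1. Delay bounds for fixed $\rho$ and $\alpha$, with $1\ll d\ll n$.*

### 3.1 Preliminaries

Following [15], we call $g$ a $(\gamma/\beta,\beta)$-*expander* if $|\mathcal N(A)|\ge\beta|A|$ for all $A\subset I$ with $|A|\le\gamma n/\beta$. All our graphs come from the following routine estimate, proved in Appendix A.1.

**Lemma 3.1.** *For $\epsilon,\delta\in(0,1)$ there is a $D_0$ with the following property. For all integers $\delta n\le n'\le n$ and $D_0\le D\le n'$, there is a graph with $n$ queues and $n'$ servers in which every queue has degree at most $D$ and*
$$|\mathcal N(A)|\ge(1-\epsilon)\,n'\big(1-e^{-D|A|/n'}\big)\qquad\text{for all }A\subset I.$$

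### 3.2 Expander Architecture

**Scheduling Policies.** We consider two greedy policies, neither of which has any parameter.

- **FCFS-ALIS.** An arriving job takes the adjacent server that has been idle longest, and waits if none is idle. A server that finishes a job takes the oldest job waiting in an adjacent queue, if there is one. The servers are initially ordered arbitrarily.
- **Longest queue** [15, Section 4.10]. An arriving job takes any adjacent idle server, and waits if there is none. A server that finishes a job takes the first job of a longest nonempty adjacent queue, if there is one. Choices may follow any fixed, possibly randomized, rule based on the current queue lengths and server states.

For real $k\ge1$ and $\theta\in(0,1)$, define
$$C(k,\theta)=\Big(1+k(1-\theta)\int_0^\infty(1+s)^{k-1}e^{-\theta ks}\,ds\Big)^{-1}.$$
For integer $k$, this is Erlang's probability of waiting in an $M/M/k$ queue with arrival rate $\theta k$.

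**Theorem 3.2 (Comparison with $M/M/k$).** *Let $g$ be any finite bipartite graph and let $\lambda\neq0$. Suppose that there are nonnegative numbers $f_{ij}$, supported on the edges of $g$, such that for all $i$ and $j$,*
$$\sum_{j}f_{ij}=\lambda_i,\qquad \sum_if_{ij}\le\theta<1,\qquad f_{ij}\le\frac{\lambda_i}{k}.\tag{1}$$
*Then FCFS-ALIS is stable, and the steady-state waiting time $W$ of a typical job satisfies*
$$\mathbb P(W>t)\le C(k,\theta)\,e^{-k(1-\theta)t}\qquad\text{for all }t\ge0.\tag{2}$$
*Moreover, $C(k,\theta)\le e^{-kH(\theta)}$.*

A Modular architecture with clusters of size $k$, each loaded at $\theta$, satisfies (1) and attains equality in (2). It is therefore the *worst* system satisfying (1). The flow $f$ appears only in the analysis.

**Theorem 3.3 (Delay of Expander Architectures).** *Let $g$ be a $(\gamma/\beta,\beta)$-expander, with $\beta\ge1$ and $s=\lfloor\gamma n/\beta\rfloor\ge1$. Suppose that*
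$$\theta=\max\Big\{\frac u\beta,\ \frac{\rho n}{\beta s}\Big\}<1.$$
*Then, for every $\lambda\in\Lambda_n(u)$:*

*(a) under FCFS-ALIS, $\ \mathbb E(W)\le\dfrac{e^{-\beta H(\theta)}}{\beta(1-\theta)}$;*

*(b) under the longest-queue policy, $\ \mathbb E(W)\le\dfrac{2}{\beta(1-\theta)^2}$.*

**Remark.** In [15, Theorem 3.4], $\gamma>\rho$ is a constant, $\beta$ is a constant multiple of $d_n\ll n$, and $u_n\le(1-\rho)\beta/2$. Hence $\theta$ stays bounded away from 1. On the same graphs and for the same arrival rates, part (a) replaces $O(\ln n/d_n)$ by $e^{-\Omega(d_n)}$, and it does not need $d_n\gg\ln n$.

### 3.3 Limits on All Architectures

The next two results are proved in Appendices A.3 and A.4.

**Theorem 3.4 (Capacity Threshold).** *Suppose that $1\ll d_n\ll n$.*

*(a) If $\liminf u_n/d_n>\alpha^*$, then $W_n^*=\infty$ for all large $n$.*

*(b) If $\limsup u_n/d_n<\alpha^*$, there are graphs of average degree at most $d_n$ on which, uniformly over $\Lambda_n(u_n)$, FCFS-ALIS has delay $e^{-\Omega(d_n)}$ and the longest-queue policy has delay $O(1/d_n)$.*

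**Proposition 3.5 (Delay Lower Bound).** *If $u_n<d_n$ and $u_n\le\rho n$, then*
$$W_n^*\ge \frac{e^{-d_nH(u_n/d_n)}}{e\,d_n^{3/2}}.$$

### 3.4 Tiered Architecture

When $u_n\ll d_n$, the lower bound is smaller than any exponential in $d_n$. We match its exponent by directing most edges to a pool of servers that is almost always idle. The construction and proof are in Section 5.

**Theorem 3.6 (Delay of Tiered Architectures).** *There is a constant $\kappa$, depending only on $\rho$, with the following property. Suppose that $d_n\gg1$, $u_n\le d_n/\kappa$, and $d_n\ln(d_n/u_n)\ll n$. Then there are graphs with all queue degrees at most $d_n$, and policies that do not use $\lambda$, such that*
$$\ln\frac1{\mathbb E(W_i)}\ \ge\ d_nH(u_n/d_n)-\big(\kappa u_n+o(d_n)\big)\ln\frac{d_n}{u_n},$$
*uniformly over $\lambda\in\Lambda_n(u_n)$ and over the queues $i$ with $\lambda_i>0$.*

**Corollary 3.7 (Optimal Delay).** *Suppose that $d_n\gg1$, $\limsup u_n/d_n<\alpha^*$, and $d_n\ln(d_n/u_n)\ll n$. Then*
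$$W_n^*=\exp\big(-\Theta(d_n\ln(d_n/u_n))\big).$$
*If also $u_n\ll d_n$, then $W_n^*=(u_n/d_n)^{(1+o(1))d_n}$.*

*Proof.* Note that $\alpha^*<1$, so $d\ll n$, and that $\ln(1/\alpha)-1\le H(\alpha)\le\ln(1/\alpha)$ for $\alpha\in(0,1)$. Proposition 3.5 gives $\ln(1/W_n^*)\le(1+o(1))\,d\ln(d/u)$. For $u\le d/\kappa$, Theorem 3.6 gives
$$\ln\frac1{W_n^*}\ge\Big(1-\frac{\kappa u}{d}-\frac1{\ln(d/u)}-o(1)\Big)\,d\ln\frac du.$$
This proves the second claim. It also proves the first for those $n$ at which $u/d$ is below a small constant. For the other $n$, the factor $\ln(d/u)$ is bounded, and Theorem 3.4(b) applies. ∎

The condition $d_n\ln(d_n/u_n)\ll n$ holds whenever $u_n\ge1$ and $d_n\ll n/\ln n$.

## 4. Analysis of the Expander Architecture

### 4.1 The Main Idea

The product form for FCFS-ALIS involves ordered lists of jobs and servers, which are hard to estimate directly. We replace these lists by one real variable $X_j$ per server. Informally, a positive $X_j$ is the age of the job in service, and a negative $X_j$ is minus the idle time.

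The vector $X$ has a simple density, and the waiting time at queue $i$ is distributed as the positive part of $\min_{j\in\mathcal N(i)}X_j$. We integrate by parts along each edge and add the results with weights $f_{ij}$. This yields a one-dimensional inequality, which holds with equality for the $M/M/k$ queue.

In Sections 4.2–4.4 we assume (1). We delete the queues with $\lambda_i=0$, and then the servers with no neighbors. By (1), $\lambda(A)\le\theta|\mathcal N(A)|$ for every $A\subset I$.

### 4.2 A Continuous Representation of the Steady State

A state of FCFS-ALIS is a list $(c_1,\dots,c_L;\,s_1,\dots,s_K)$. Here $c_1,\dots,c_L$ are the queues of the waiting jobs, oldest job first, and $s_1,\dots,s_K$ are the idle servers, longest idle first. No $c_l$ is adjacent to any $s_r$.

**Proposition 4.1** ([2]; in this form, [1, Section 2.2]). *If $\lambda(A)<|\mathcal N(A)|$ for all nonempty $A\subset I$, the chain is ergodic, with stationary probabilities proportional to*
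$$\prod_{l=1}^L\frac{\lambda_{c_l}}{|\mathcal N(\{c_1,\dots,c_l\})|}\ \prod_{r=1}^K\frac1{\lambda(\mathcal N(\{s_1,\dots,s_r\}))}.\tag{3}$$

For $x\in\mathbb R^J$, let $m_i(x)=\min_{j\in\mathcal N(i)}x_j$.

**Lemma 4.2.** *There is a random vector $X\in\mathbb R^J$ with density*
$$p(x)\propto\exp\Big(-\sum_{j}x_j^++\sum_i\lambda_i\,m_i(x)\Big),\tag{4}$$
*and the steady-state waiting time at queue $i$ has the law of $m_i(X)^+$.*

*Proof.* Give $x$ the weight on the right of (4). Given $x$, place for each $i$ an independent Poisson process of rate $\lambda_i$ on $(0,m_i(x)^+)$, with points labeled $i$. List all the points as $a_1>\dots>a_L$, with labels $c_1,\dots,c_L$. List the servers with $x_j<0$ as $s_1,\dots,s_K$, so that the numbers $t_r=-x_{s_r}$ decrease. The two lists form a state.

The Poisson density cancels the factor $\exp(\sum_i\lambda_im_i^+)$ in (4). The joint weight of $x$ and the points is therefore
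$$\prod_{l}\lambda_{c_l}\mathbb 1\{a_l<m_{c_l}(x)\}\cdot\exp\Big(-\sum_jx_j^+-\sum_i\lambda_im_i(x)^-\Big).$$
Fix the state, and set $a_{L+1}=t_{K+1}=0$. For a busy server $j$, the constraint on $x_j$ is that it exceed $0$ and every $a_l$ with $j\in\mathcal N(c_l)$. Integrating out these coordinates gives
$$\exp\Big(-\sum_l(a_l-a_{l+1})\,|\mathcal N(\{c_1,\dots,c_l\})|\Big).$$
Also,
$$\sum_i\lambda_im_i(x)^-=\sum_r(t_r-t_{r+1})\,\lambda(\mathcal N(\{s_1,\dots,s_r\})).$$
Integrating over the gaps $a_l-a_{l+1}$ and $t_r-t_{r+1}$ now gives exactly (3). Hence (4) is integrable, and the state we constructed has the stationary law. In particular, the number $Q_i$ of jobs waiting in queue $i$ is Poisson with random mean $\lambda_im_i(X)^+$.

Jobs in queue $i$ start service in order of arrival, and a job's waiting time does not depend on later arrivals. By the distributional form of Little's law [9], $Q_i$ is therefore also Poisson with random mean $\lambda_iW_i$. Comparing generating functions, the Laplace transforms of $W_i$ and $m_i(X)^+$ agree on $[0,\lambda_i]$. So their laws agree. ∎

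### 4.3 The Key Inequality

Write $m_i=m_i(X)$. Let $M=m_\iota$, where $\iota$ is independent of $X$ and $\mathbb P(\iota=i)=\lambda_i/\bar\lambda$. Then $W$ has the law of $M^+$. Define
$$h(s)=\frac1{1+s^-},\qquad r(s)=(k-1)h(s)+\mathbb 1\{s>0\}-\theta k.$$
The function $r$ is bounded and nondecreasing, and it equals $k(1-\theta)$ on $(0,\infty)$.

**Lemma 4.3.** *$M$ has a density $q$ such that $q(t)\ge\mathbb E\big[r(M)\,\mathbb 1\{M>t\}\big]$ for all $t\in\mathbb R$.*

*Proof.* For almost every $x$, the minimum $m_i(x)$ is attained at a unique server $j_i(x)$. Let
$$\Gamma_j(x)=\sum_{i:\,j_i(x)=j}\lambda_i.$$
The density $p$ is locally Lipschitz, and $\partial_jp=(\Gamma_j-\mathbb 1\{x_j>0\})\,p$ almost everywhere. On almost every line parallel to the $j$th axis, both $p$ and $\partial_jp$ are integrable, so $p$ vanishes at infinity.

For $j\in\mathcal N(i)$, let
$$q_{ij}(t)=\int p(x)\big|_{x_j=t}\ \mathbb 1\{x_{j'}>t\text{ for all }j'\in\mathcal N(i)\setminus\{j\}\}\,dx_{-j},$$
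where $x_{-j}$ denotes the coordinates other than $x_j$. Then $\sum_{j\in\mathcal N(i)}q_{ij}$ is a density of $m_i$, and $q=\bar\lambda^{-1}\sum_{i,j}\lambda_iq_{ij}$ is a density of $M$. Writing $p|_{x_j=t}=-\int_t^\infty\partial_jp\,dx_j$ gives
$$q_{ij}(t)=\mathbb E\big[(\mathbb 1\{X_j>0\}-\Gamma_j)\,\mathbb 1\{m_i>t\}\big].\tag{5}$$
We multiply (5) by $f_{ij}$, sum over the edges, and bound the three resulting terms.

*The left side.* Since $f_{ij}\le\lambda_i/k$,
$$\sum_{i,j}f_{ij}q_{ij}(t)\le\frac{\bar\lambda}{k}\,q(t).\tag{6}$$

*The term with $\Gamma_j$.* If $j\in\mathcal N(i)$ and $m_i>t$, then $X_j>t$. Hence
$$\sum_{i,j}f_{ij}\Gamma_j\mathbb 1\{m_i>t\}\le\theta\sum_j\Gamma_j\mathbb 1\{X_j>t\}=\theta\sum_i\lambda_i\mathbb 1\{m_i>t\}.\tag{7}$$

*The term with $\mathbb 1\{X_j>0\}$.* Condition on $X_{-j}$ and on the event $j_i\ne j$. This fixes the value $m_i=s$ and restricts $X_j$ to $(s,\infty)$. There, the conditional density of $X_j$ is $e^{-x^+}$ times a nondecreasing function. The conditional probability that $X_j>0$ is thus at least
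$$\frac{\int_{s^+}^\infty e^{-x}\,dx}{\int_s^\infty e^{-x^+}dx}=h(s).$$
On the event $j_i=j$, we have $\mathbb 1\{X_j>0\}=\mathbb 1\{m_i>0\}$. Summing over $j$,
$$
\begin{aligned}
\sum_jf_{ij}\,\mathbb P(X_j>0,\ m_i>t)
&\ge\mathbb E\Big[\Big(\lambda_ih(m_i)-f_{ij_i}\big(h(m_i)-\mathbb 1\{m_i>0\}\big)\Big)\mathbb 1\{m_i>t\}\Big]\\
&\ge\frac{\lambda_i}{k}\,\mathbb E\Big[\big((k-1)h(m_i)+\mathbb 1\{m_i>0\}\big)\mathbb 1\{m_i>t\}\Big].
\end{aligned}\tag{8}
$$
The last step uses $h(s)\ge\mathbb 1\{s>0\}$ and $f_{ij_i}\le\lambda_i/k$.

Combining (5)–(8) and multiplying by $k/\bar\lambda$ proves the lemma. ∎

### 4.4 Completing the Proof of Theorem 3.2

Let $q^*$ be the probability density proportional to $\exp(-\int_0^sr)$, and let $F^*$ be its distribution function. Explicitly, $q^*(s)$ is proportional to $e^{-k(1-\theta)s}$ for $s\ge0$, and to $(1+|s|)^{k-1}e^{-\theta k|s|}$ for $s\le0$.

Fix $a\ge0$, and put $P=1-F^*(a)$. Then
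$$P=C(k,\theta)\,e^{-k(1-\theta)a},\qquad q^*(a)=k(1-\theta)P.$$
Define $\phi(s)=P\,F^*(s)/q^*(s)$ for $s\le a$, and $\phi(s)=\phi(a)$ for $s\ge a$. Since $(q^*)'=-rq^*$, the function $\phi$ solves the Stein equation
$$r(s)\phi(s)-\phi'(s)=\mathbb 1\{s>a\}-P\qquad\text{for almost every }s.\tag{9}$$
Furthermore,
$$\frac{F^*(s)}{q^*(s)}=\int_0^\infty\exp\Big(\int_{s-v}^sr\Big)\,dv$$
is nondecreasing in $s$, because $r$ is. So $\phi$ is nonnegative, nondecreasing, bounded and locally Lipschitz.

Multiply the inequality of Lemma 4.3 by $\phi'(t)\ge0$ and integrate over $t$. This gives
$$\mathbb E[\phi'(M)]\ge\mathbb E[r(M)\phi(M)]-\phi(-\infty)\,\mathbb E[r(M)].$$
Since $q$ is integrable, $\liminf_{t\to-\infty}q(t)=0$, and so Lemma 4.3 also gives $\mathbb E[r(M)]\le0$. Hence $\mathbb E[r(M)\phi(M)-\phi'(M)]\le0$. By (9), $\mathbb P(M>a)\le P$, which is (2).

Finally, let $\chi(s)=(1+s)^ke^{-\theta ks}$. For $s\ge0$ we have $\chi'(s)\le k(1-\theta)(1+s)^{k-1}e^{-\theta ks}$. Integrating over $[0,1/\theta-1]$ gives
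$$1/C(k,\theta)\ge\chi(1/\theta-1)=e^{kH(\theta)}.\qquad\blacksquare$$

### 4.5 Proof of Theorem 3.3(a)

We construct a flow satisfying (1) with $k=\beta$. The vector $z=\lambda/(\theta\beta)$ lies in the polytope $\{z\in[0,1]^I:\sum_iz_i\le s\}$. It is therefore a convex combination of indicator vectors of sets $A$ with $|A|\le s$.

For each such $A$, expansion and the max-flow min-cut theorem give a flow that sends $\beta$ units from each queue of $A$ and at most one unit into each server. This flow is at most 1 on the edges leaving $A$, and zero on all other edges.

Take the same convex combination of these flows and multiply it by $\theta$. The result sends $\lambda_i$ from queue $i$, loads each server by at most $\theta$, and satisfies $f_{ij}\le\theta z_i=\lambda_i/\beta$. Part (a) follows by integrating (2) over $t$. ∎

Part (b) is proved in Appendix A.2.

## 5. Analysis of the Tiered Architecture

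### 5.1 The Main Idea

We arrange for each queue to behave as if it owned almost $d$ servers. An online matching rule can guarantee this as long as only a small fraction of the servers in a pool are busy.

We therefore use three pools. A *primary* pool carries almost all the load but uses few edges. A *reserve* pool has most of the edges and stays nearly empty. An *overflow* pool handles the rare jobs that fit in neither.

### 5.2 Nonblocking Graphs

Call a graph $(\beta,T)$-*nonblocking* if it has an online assignment rule with the following property. Start with all servers idle. Whatever the order of arrivals and completions, the rule finds an idle adjacent server for a job at queue $i$, provided that fewer than $\beta$ jobs from $i$, and fewer than $T$ jobs in total, are in service.

The next lemma and its proof are a variant of [6, Proposition 1].

**Lemma 5.1.** *Let $\beta,T,s$ be positive integers. Suppose that $|\mathcal N(A)|\ge\beta|A|$ for $|A|\le s$, and that $|\mathcal N(A)|\ge\beta|A|+T$ for $s<|A|\le2s$. Then the graph is $(\beta,T)$-nonblocking.*

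*Proof.* Let $B$ be the set of busy servers, and let $x_i$ be the number of jobs from $i$ in service. The function
$$\sigma(A)=|\mathcal N(A)\setminus B|-\sum_{i\in A}(\beta-x_i)$$
is submodular. We maintain $\sigma(A)\ge0$ for all $|A|\le2s$. This holds initially, and a completion does not decrease any $\sigma(A)$.

Suppose that a job arrives at $i$, with $x_i<\beta$ and $|B|<T$. Call $A$ *tight* if $|A|\le2s$ and $\sigma(A)=0$. Since $|B|<T$, tight sets have size at most $s$. By submodularity, the union of two tight sets is tight.

Let $A^*$ be the union of all tight sets that avoid $i$. Then $\sigma(A^*\cup\{i\})\ge0=\sigma(A^*)$, so
$$|\mathcal N(i)\setminus(B\cup\mathcal N(A^*))|\ge\beta-x_i\ge1.$$
Assign the job to a server in this set. If $i\in A$, or if $A$ is tight and avoids $i$, then $\sigma(A)$ is unchanged. For every other $A$ with $|A|\le 2s$, the value $\sigma(A)$ was at least 1 and falls by at most 1. ∎

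It follows that a graph from Lemma 3.1 is $(\beta,T)$-nonblocking if, for some $v_0\ge D/n'$,
$$(1-\epsilon)(1-e^{-v})\ge\frac\beta D\,v+\frac T{n'}\qquad\text{for all }v\in[v_0,2v_0].\tag{10}$$
To see this, take $s=\lfloor v_0n'/D\rfloor$ and $v=D|A|/n'$, and use the concavity of $1-e^{-v}$ when $v\le v_0$.

### 5.3 The Architecture and the Policy

Let $\delta=(1-\rho)/4$. Choose $\epsilon_1\in(0,1)$, $v_1>0$, and a positive integer $K$, all depending only on $\rho$, such that
$$(1-\epsilon_1)(1-e^{-v_1})\ge\frac{\rho+\delta}{\rho+2\delta}+2\epsilon_1,\qquad K\ge\frac{2v_1}{\epsilon_1}.$$
Set $\kappa=32K$, and fix $\epsilon\in(0,1/(8K)]$. The hypotheses of Theorem 3.6 imply $1\ll d\ll n$. Below, $n$ is large, and $c$ denotes positive constants that depend only on $\rho$ and $\epsilon$.

**Construction of the Architecture.** Divide the servers into three pools.

1. The primary pool has $n_1=\lfloor(\rho+2\delta)n\rfloor$ servers. Put
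$$\beta_1=\lceil8u+\epsilon d\rceil,\qquad D_1=K\beta_1,\qquad T_1=\lfloor(\rho+\delta)n\rfloor.$$
Connect it to the queues using Lemma 3.1, with degree $D_1$ and accuracy $\epsilon_1$. Condition (10) holds with $v_0=v_1$, so this graph is $(\beta_1,T_1)$-nonblocking.

2. The reserve pool has $n_2=\lfloor\delta n\rfloor$ servers. Put
$$D_2=d-1-D_1,\qquad\beta_2=\lfloor(1-3\epsilon)D_2\rfloor,\qquad T_2=\lfloor\epsilon^2n_2\rfloor,$$
and note that $D_2\ge d/2$. Use Lemma 3.1 with degree $D_2$ and accuracy $\epsilon$. For $v\in[\epsilon,2\epsilon]$,
$$(1-\epsilon)(1-e^{-v})\ge(1-2\epsilon)v\ge(1-3\epsilon)v+\epsilon^2.$$
By (10), this graph is $(\beta_2,T_2)$-nonblocking.

3. The remaining servers, at least $\delta n$ of them, form the overflow pool. Connect each queue to one of them, with at most $2/\delta$ queues per server.

Every queue has degree at most $d$. The sum $\beta=\beta_1+\beta_2$ satisfies
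$$d/4\le\beta\le d,\qquad d-\beta\le8Ku+(K+4)\epsilon d.\tag{11}$$

**Scheduling Policy.** Let $x_i$ and $y_i$ count the jobs from queue $i$ in service in the primary and reserve pools. Let $\bar x$ and $\bar y$ be the totals. A job arriving at $i$ is treated as follows.

1. If $x_i<\beta_1$ and $\bar x<T_1$, it starts at once in the primary pool.
2. If $x_i=\beta_1$, $y_i<\beta_2$ and $\bar y<T_2$, it starts at once in the reserve pool.
3. Otherwise it *overflows* and goes to its overflow server, which serves such jobs in order of arrival.

In the first two cases, the nonblocking rule chooses the server. The pair $(x,y)$ is a finite Markov chain. A job at $i$ can overflow only if
$$\bar x=T_1,\qquad\text{or}\qquad\bar y=T_2,\qquad\text{or}\qquad x_i+y_i=\beta.\tag{12}$$

### 5.4 The Probability of Overflow

Define
$$G_1=(1+\delta/2)^{\bar x-T_1},\qquad G_2=e^{\Psi-T_2},\qquad G_{3,i}=2^{x_i+y_i-\beta},$$
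where $\Psi=\sum_i(y_i+\psi_i)$ and $\psi_i=2^{x_i-\beta_1}\le1$. Each event in (12) makes the corresponding function at least 1.

**Lemma 5.2.** *We have*
$$\mathcal LG_1\le-G_1+e^{-cn},\qquad\mathcal LG_2\le-G_2+e^{-cn},\qquad\mathcal LG_{3,i}\le-G_{3,i}+e^{-cd}.$$

*Proof.* Suppose that a count $z$ rises by one at rate at most $a$ and falls by one at rate $z$. For $w\in(1,2]$,
$$\mathcal Lw^z+w^z\le\big[(w-1)(a-z/w)+1\big]w^z\le4(a+1)w^{wa}.$$
Indeed, the bracket is at most $a+1$, it is positive only if $z<wa+w/(w-1)$, and $w^{w/(w-1)}\le4$.

For $G_1$, apply this with $z=\bar x$, $a=\rho n$ and $w=1+\delta/2$, noting that $wa\le(\rho+\delta/2)n$. For $G_{3,i}$, take $z=x_i+y_i$, $a=u$ and $w=2$, noting that $2u\le d/16$ and $\beta\ge d/4$.

For $G_2$, an arrival at $i$ raises $\Psi$ by at most $\psi_i$. This includes the second case of the policy, in which $\psi_i=1$. Completions lower $\Psi$ by $\psi_i/2$ at rate $x_i$, and by 1 at rate $y_i$. Since $e^v-1\le2v$ and $1-e^{-v}\ge v/2$ on $[0,1]$,
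$$\frac{\mathcal LG_2}{G_2}\le\sum_i\Big[\Big(2u-\frac{x_i}4\Big)\psi_i-\frac{y_i}2\Big]=-\frac\Psi2+\sum_i\Big(2u+\frac12-\frac{x_i}4\Big)\psi_i.$$
A summand in the last sum is positive only if $x_i<8u+2$. Each is therefore at most $\eta=4(2u+1)2^{-\epsilon d}$, which tends to zero. Hence
$$\mathcal LG_2+G_2\le(1+\eta n-\Psi/2)\,e^{\Psi-T_2}\le(1+\eta n)\,e^{2+2\eta n-T_2}\le e^{-cn}.\qquad\blacksquare$$

By Lemma 5.2 and Markov's inequality, each of the first two events in (12) has steady-state probability at most $e^{-cn}$.

The jobs counted by $x_i+y_i$ started service on arrival. So $x_i+y_i$ is dominated by an $M/M/\infty$ queue, and hence by a Poisson variable of mean $u$. By the Chernoff bound, the third event has probability at most $e^{-\Theta_n}$, where
$$\Theta_n=\beta H(u/\beta),\qquad cd\le\Theta_n\le d\ln(d/u)\ll n.$$
Thus the event $O_i$, that a job arriving at $i$ overflows, satisfies
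$$\mathbb P(O_i)\le3e^{-\Theta_n}.\tag{13}$$

### 5.5 Completing the Proof of Theorem 3.6

Fix an overflow server. Let $S$ be its set of queues, and let $Z$ be the number of jobs waiting for it or in service there. Put
$$G=G_1+G_2+\sum_{i\in S}G_{3,i}.$$
By Lemma 5.2, $\mathcal LG\le-G+b$ with $b\le e^{-cd}$. The count $Z$ rises only when $G\ge1$, and then at rate at most $R=d/\delta$. Transitions of $Z$ leave $(x,y)$ unchanged.

Let $w=1+1/(2R)$, $\nu=1-1/w=1/(2R+1)$, and $V=w^Z(1+G)$. For large $n$ we have $b\le\nu/2$, so
$$
\begin{aligned}
\mathcal LV&\le w^Z\Big[-G+b+\tfrac12(1+G)\mathbb 1\{G\ge1\}-\nu\,\mathbb 1\{Z>0\}\Big]\\
&\le w^Z\big(b-\nu\,\mathbb 1\{Z>0\}\big)\ \le\ \nu-\tfrac\nu2\,w^Z.
\end{aligned}
$$
Therefore $(x,y,Z)$ is positive recurrent, and $\mathbb E(w^Z)\le2$.

A job at $i\in S$ waits only if it overflows, and then its conditional mean wait is $Z$. By PASTA, Jensen's inequality, and $\ln w\ge\nu$,
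$$\mathbb E(W_i)=\mathbb P(O_i)\,\mathbb E(Z\mid O_i)\le(2R+1)\,\mathbb P(O_i)\ln\frac2{\mathbb P(O_i)}.$$
Together with (13), this gives
$$\ln\frac1{\mathbb E(W_i)}\ge\Theta_n-O(\ln d+\ln\Theta_n)\ge\Theta_n-o(d)\ln\frac du.$$

The function $\beta\mapsto\beta H(u/\beta)$ has derivative $\ln(\beta/u)$, which is at most $\ln(d/u)$ for $\beta\le d$. By (11),
$$\Theta_n\ge dH(u/d)-\big(8Ku+(K+4)\epsilon d\big)\ln\frac du.$$
These bounds hold for every fixed $\epsilon$ and all large $n$, uniformly in $\lambda$ and $i$. Letting $\epsilon$ tend to zero slowly enough proves the theorem. ∎

## 6. Summary and Future Research

Capacity and delay are not in conflict in this model. For every ratio $u/d$ below the stability threshold $\alpha^*$, a greedy policy with no parameters achieves exponentially small delay, whatever the relation between $d$ and $\ln n$. For small $u/d$, a tiered design nearly matches the exponent of a queue that owns $d$ servers. Theorems 3.2 and 3.3 are non-asymptotic, so they also apply when $\rho$ tends to 1.

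Three questions remain open.

1. For a fixed ratio $u/d=\alpha<\alpha^*$, we determine the order of $\ln(1/W_n^*)$ but not its leading constant. For $\alpha\le1/\kappa$, our bounds place that constant between $H(\alpha)-\kappa\alpha\ln(1/\alpha)$ and $H(\alpha)$.
2. For the longest-queue policy we prove only $O(1/d)$. Does a natural choice of idle server make its delay exponentially small?
3. Our bounds for the greedy policies concern the average over jobs. Theorem 3.6 bounds every queue separately, but its assignment rule searches over subsets of queues. Is there an efficient policy with the same guarantee?

## References

[1] I. Adan, I. Kleiner, R. Righter, G. Weiss. FCFS parallel service systems and matching models. *Performance Evaluation* 127–128:253–272, 2018.

[2] I. Adan, G. Weiss. A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments. *Stochastic Systems* 4(1):250–299, 2014.

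[3] B. Bauwens, M. Zimand. Online matching games in bipartite expanders: Hall-type results and applications to non-blocking connectors. arXiv:2204.01936.

[4] E. Cardinaels, S. Borst, J. S. H. van Leeuwaarden. Power-of-two sampling in redundancy systems: the impact of assignment constraints. arXiv:2111.05777.

[5] X. Chen, J. Zhang, Y. Zhou. Optimal sparse designs for process flexibility via probabilistic expanders. *Operations Research* 63(5):1159–1176, 2015.

[6] P. Feldman, J. Friedman, N. Pippenger. Wide-sense nonblocking networks. *SIAM Journal on Discrete Mathematics* 1(2):158–173, 1988.

[7] K. Gardner, R. Righter. Product forms for FCFS queueing models with arbitrary server-job compatibilities: an overview. arXiv:2006.05979.

[8] D. Goldsztajn, A. Ferragut. Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. arXiv:2505.08974.

[9] R. Haji, G. F. Newell. A relation between stationary queue and waiting time distributions. *Journal of Applied Probability* 8(3):617–620, 1971.

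[10] W. Li, X. Niu, Y. Wei, J. Xu. Optimality of random regular graphs in sparse network designs. arXiv:2606.14995.

[11] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, 148–188. Cambridge University Press, 1989.

[12] S. Meyn, R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.

[13] D. Rutten, D. Mukherjee. Load balancing under strict compatibility constraints. arXiv:2008.07562.

[14] C. Stein. *Approximate Computation of Expectations*. Institute of Mathematical Statistics, 1986.

[15] J. N. Tsitsiklis, K. Xu. Flexible queueing architectures. *Operations Research* 65(5):1398–1413, 2017. arXiv:1505.07648.

[16] J. Visschers, I. Adan, G. Weiss. A product form solution to a system with multi-type jobs and multi-type servers. *Queueing Systems* 70:269–298, 2012.

[17] W. Weng, X. Zhou, R. Srikant. Optimal load balancing in bipartite graphs. arXiv:2008.08830.

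## Appendix A. Proofs

### A.1 Proof of Lemma 3.1

Let each queue pick $D$ servers independently and uniformly, with replacement. For a nonempty set $A$, write $a=|A|$ and $v=Da/n'$. Put $v_-=4^{-1/\epsilon}$ and $v_+=2+\ln(2/\epsilon)$.

*Case $v\le v_-$.* If $|\mathcal N(A)|<(1-\epsilon)Da$, then more than $\epsilon Da$ of the $Da$ picks repeat an earlier pick. Each does so with conditional probability at most $v$. So this event has probability at most $2^{Da}v^{\epsilon Da}$. There are at most $(en/a)^a\le(eD/(\delta v))^a$ sets of size $a$. For $D\ge1/\epsilon$, the total failure probability is at most
$$\sum_{a\ge1}\Big(\frac{eD\,2^{-D}}{\delta v_-}\Big)^a,$$
which is below $1/2$ for large $D$. Since $Da\ge n'(1-e^{-v})$, this settles the small sets.

*Case $v_-\le v\le v_+$.* Here $\mathbb E|\mathcal N(A)|\ge n'(1-e^{-v})$. Also, $|\mathcal N(A)|$ is a function of at most $v_+n'$ independent picks, each of which changes it by at most 1. By the bounded differences inequality [11],
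$$\mathbb P\big(|\mathcal N(A)|<(1-\epsilon/2)\,n'(1-e^{-v})\big)\le e^{-cn'},$$
where $c>0$ depends only on $\epsilon$. The number of such sets is at most $\exp\big(n'\frac{v_+}D\ln\frac{eD}{\delta v_+}\big)$. For large $D_0$, the total failure probability is again below $1/2$.

*Case $v>v_+$.* Fix a graph for which neither failure occurs. Since $D\le n'$, the set $A$ has a subset whose parameter $v$ lies in $[v_+-1,v_+]$. Hence $|\mathcal N(A)|\ge(1-\epsilon/2)^2n'\ge(1-\epsilon)n'$. ∎

### A.2 Proof of Theorem 3.3(b)

Let $Q_i$ be the number of jobs waiting in queue $i$. Put $Q=\sum_iQ_i$, $A_l=\{i:Q_i\ge l\}$, and
$$R=\sum_{l\ge1}|\mathcal N(A_l)|=\sum_j\max_{i\in\mathcal N(j)}Q_i.$$
The flow of Section 4.5 shows that $\lambda(A)\le\theta|\mathcal N(A)|$ for all $A$. Hence $\sum_i\lambda_iQ_i=\sum_{l\ge1}\lambda(A_l)\le\theta R$.

Every server in $\mathcal N(A_1)$ is busy, and at rate 1 it removes a job from a longest adjacent queue. Thus
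$$\mathcal L\sum_i\frac{Q_i(Q_i+1)}2\le\sum_i\lambda_i(Q_i+1)-R\le\bar\lambda-(1-\theta)R.$$
Since $Q\le nR$, the chain is positive recurrent, with $\mathbb E(R)\le\bar\lambda/(1-\theta)$ and $\mathbb E(Q)<\infty$.

Let $B$ be the event $|A_1|\ge s$. Off $B$, expansion gives $Q=\sum_{l\ge1}|A_l|\le R/\beta$. On $B$, the total $Q$ falls at rate $|\mathcal N(A_1)|\ge\beta s$. Therefore
$$\mathcal L\,\frac{Q(Q+1)}2\le\bar\lambda(Q+1)-\beta s\,Q\,\mathbb 1_B.$$
Since $\bar\lambda\le\theta\beta s$ and $s\ge1$, it follows that $\mathbb E(Q\mathbb 1_B)\le\theta\,\mathbb E(Q)+\bar\lambda/\beta$. Adding the contribution off $B$,
$$(1-\theta)\,\mathbb E(Q)\le\frac{\bar\lambda}{\beta}+\frac{\bar\lambda}{\beta(1-\theta)}\le\frac{2\bar\lambda}{\beta(1-\theta)}.$$
Little's law, $\mathbb E(W)=\mathbb E(Q)/\bar\lambda$, completes the proof. ∎

### A.3 Proof of Theorem 3.4

**Part (a).** Choose $\alpha$ with $\alpha^*<\alpha<\liminf u_n/d_n$, and let $s=\lfloor\rho n/(\alpha d)\rfloor$. Take any graph of average degree at most $d$, and let $A$ be a uniformly random set of $s$ queues.

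A server of degree $l$ has no neighbor in $A$ with probability $\binom{n-l}s/\binom ns$. This is a convex, nonincreasing function of the integer $l$. By Jensen's inequality, the expected fraction of such servers is at least
$$\binom{n-d}s\Big/\binom ns\ \ge\ \Big(1-\frac d{n-s}\Big)^s\ \longrightarrow\ e^{-\rho/\alpha}.$$
So some set $A$ of size $s$ has $|\mathcal N(A)|\le(1-e^{-\rho/\alpha}+o(1))n$.

Give each queue in $A$ the rate $\alpha d$, and all other queues the rate zero. This vector lies in $\Lambda_n(u)$, and $\lambda(A)=(\rho-o(1))n$. The inequality $\alpha>\alpha^*$ is equivalent to $1-e^{-\rho/\alpha}<\rho$. Hence $\lambda(A)>|\mathcal N(A)|$ for large $n$, and the delay is infinite.

**Part (b).** Choose $b$ with $\limsup u_n/d_n<b<\alpha^*$, so that $1-e^{-\rho/b}>\rho$. By continuity, there are $\gamma>\rho$ and $\epsilon>0$ with $(1-\epsilon)(1-e^{-\gamma/b})\ge\gamma$. By concavity, $(1-\epsilon)(1-e^{-v})\ge bv$ for $0\le v\le\gamma/b$.

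Lemma 3.1, with $n'=n$ and $D=d$, therefore gives a $(\gamma/\beta,\beta)$-expander with $\beta=bd$. Since $d\ll n$, the parameter $\theta$ of Theorem 3.3 satisfies
$$\limsup\theta\le\max\Big\{\limsup\frac{u_n}{b\,d_n},\ \frac\rho\gamma\Big\}<1.$$
Both bounds follow from that theorem. ∎

### A.4 Proof of Proposition 3.5

Some queue $i$ has degree at most $d$. Give it a rate $u'<u$, and give all other queues the rate zero. Fix any policy and any $m_0$, and consider only the jobs after the first $m_0$.

Since sizes are hidden, we may hand out independent sizes $S_1,S_2,\dots$ to these jobs in the order in which they start service. Let $\tau_m$ be the $m$th start time. It is at least the $m$th arrival time. For $m>d$, it is also at least the $(m-d)$th smallest of the numbers $\tau_l+S_l$ with $l<m$.

In an initially empty first-come-first-served $M/M/d$ queue, the $m$th start time equals the larger of these two bounds. By induction, $\tau_m$ is at least the corresponding start time in that queue.

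The start times of the first $m$ jobs to arrive sum to at least $\tau_1+\dots+\tau_m$. So their total wait is at least that of the first $m$ jobs in the $M/M/d$ queue. Divide by $m$, take expectations, and let $m\to\infty$. This shows that $\sup_{m>m_0}\mathbb E(W_{i,m})$ is at least the steady-state $M/M/d$ delay. Since $m_0$ was arbitrary,
$$\mathbb E(W_i)\ge\frac{C(d,u'/d)}{d-u'}\ge\frac1d\cdot\frac{e^{-u'}(u')^d}{d!}\ge\frac{e^{-dH(u'/d)}}{e\,d^{3/2}}.$$
The second step uses the fact that Erlang's waiting probability is at least his loss probability, $\frac{(u')^d/d!}{\sum_{l\le d}(u')^l/l!}$. The third uses $d!\le e\sqrt d\,(d/e)^d$. Letting $u'\uparrow u$ completes the proof. ∎
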